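\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\usepackage[a4paper,includeheadfoot,margin=2.54cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\gauss}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{Third Moments and the Erd\H{o}s Matching Conjecture\\ for Vector Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Erd\H{o}s Matching Conjecture predicts how large a family of $k$-sets can be if no $s+1$ of its members are pairwise disjoint.
Ihringer studied this problem for $k$-spaces in $\FF_q^n$, $n \geq 2k$, with trivial intersection in place of disjointness.
He proved that for small $s$ every extremal family is a union of $s$ intersecting families.

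We give a short and self-contained proof of his theorem, and we only require $16s \leq q^{n-2k+1}$, which is weaker than his hypothesis.
The proof is an induction on $s$, driven by an identity for third moments.
It needs no prior result on intersecting families, not even for $n=2k$.
\end{abstract}

\section{Introduction}

The theorem of Erd\H{o}s, Ko, and Rado \cite{EKR} from 1961 determines the maximum size of a family of $k$-sets in which any two members meet.
Four years later, Erd\H{o}s \cite{Erdos} asked what happens if one only forbids $s+1$ pairwise disjoint members.
The answer that he suggested is now called the Erd\H{o}s Matching Conjecture.

Both problems make sense for $k$-spaces, that is, $k$-dimensional subspaces, of $\FF_q^n$.
Two subspaces are \textit{disjoint} if they share only the zero vector; otherwise they \textit{meet}.
Following \cite{Ihringer}, an \textit{$s$-EM family} is a family of $k$-spaces with at most $s$ pairwise disjoint members.
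The $1$-EM families are the \textit{intersecting} families, and any union of $s$ of them is an $s$-EM family.

As usual, \textit{points} are $1$-spaces, \textit{hyperplanes} are $(n-1)$-spaces, and $[a] = (q^a-1)/(q-1)$.
The $k$-spaces through a given point form a \textit{dictator}, and those inside a given hyperplane form a \textit{dual dictator}.
By a \textit{star} we mean a dictator or, only if $n=2k$, a dual dictator.
Stars are intersecting, and for $n \geq 2k$ they are the largest intersecting families by work of Hsieh \cite{Hsieh}, Frankl and Wilson \cite{FW}, and Newman \cite{Newman}.
For larger $s$, the following is known.

\begin{theorem}[Ihringer {\cite[Theorem 5]{Ihringer}}]\label{thm:old}
  Suppose that $n \geq 2k$. Let $r$ be the remainder of $n$ modulo $k$, and define the integer $\ell$ by $[\ell-1] < s \leq [\ell]$. If
  \[
    16 s \leq \min\left\{ q^{\frac{n-k-\ell+2}{3}},\ q^{\frac{n-k-r}{3}},\ q^{\frac{n}{2}-k+1} \right\},
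  \]
  then every largest $s$-EM family of $k$-spaces in $\FF_q^n$ is a union of $s$ intersecting families.
\end{theorem}

The proof in \cite{Ihringer}, the only one that we know of, adapts a method of Metsch \cite{Metsch}.
It counts partial spreads through one, two, and three given $k$-spaces, estimates the cancellation between the resulting Gaussian coefficients, and then invokes Hilton-Milner type theorems for vector spaces such as \cite{BBCFMPS,BBS}.
There is a second $q$-analog of the conjecture, in which one forbids $s+1$ members whose sum is direct.
It was posed by Feng, Shangguan, Yang, and Zhang \cite{FSYZ} and settled by Iarovikova and Kupavskii \cite{IK}.
That is a different problem, with different extremal families.

We prove the following theorem.

\begin{theorem}\label{thm:main}
  Suppose that $n \geq 2k$ and $8s[k] \leq q^{n-k}$.
  Then every largest $s$-EM family of $k$-spaces in $\FF_q^n$ is a union of $s$ stars.
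\end{theorem}

Since $[k] \leq 2q^{k-1}$, the hypothesis holds whenever $16s \leq q^{n-2k+1}$.
Since $\frac n2-k+1 \leq n-2k+1$, the third condition of Theorem \ref{thm:old} alone is enough for this.
Thus Theorem \ref{thm:main} contains Theorem \ref{thm:old}.

The idea is that an $s$-EM family is either dense in some star, or has a member which meets few other members.
In the first case we delete the star, in the second case we delete everything that meets this member, and either way $s$ drops by one.
The dichotomy comes from an identity which expresses a third moment over $k$-spaces by third moments over points and over hyperplanes.

Several ingredients have a history.
Deleting an element of high degree and inducting on $s$ goes back to Erd\H{o}s \cite{Erdos}.
Averaging over spreads was used by Greene and Kleitman \cite{GK}, and over partial spreads in \cite{Ihringer}.
The use of higher moments to find a point or hyperplane on which a family of subspaces is dense is due to Dinur, Khot, Kindler, Minzer, and Safra \cite{DKKMS}, who studied expansion in Grassmann graphs.
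Closest to our computation is a recent one by Xiang, Yan, and Zou \cite[Proposition 3.2]{XYZ}.
They find a point or plane of large degree in a Cameron-Liebler line class of $\FF_q^4$ by dividing a cubic sum of degrees by a quadratic one.
We use a quotient of this kind for arbitrary families and all $n$ and $k$.
No result of these papers is assumed below.

\section{Preliminaries}

\subsection{Gaussian Coefficients}

For integers $a \geq 0$ and $b$, let $\gauss{a}{b}$ be the number of $b$-spaces in $\FF_q^a$.
It equals $\prod_{i=0}^{b-1} [a-i]/[b-i]$ if $0 \leq b \leq a$, and $0$ otherwise.
An $i$-space of $\FF_q^n$ lies in $\gauss{n-i}{j-i}$ $j$-spaces.
We need the standard identities
\begin{align}
  \gauss{a-1}{b-1} = \frac{[b]}{[a]} \gauss{a}{b}, \qquad \gauss{a}{b} - \gauss{a-1}{b-1} = q^b \gauss{a-1}{b} \qquad (a \geq 1), \label{eq:gauss}
\end{align}
and the inequality
\begin{align}
  q^b [a-b] = [a] - [b] \leq [a] \qquad (0 \leq b \leq a). \label{eq:shift}
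\end{align}

\subsection{Geometry}

Put $D = \gauss{n-1}{k-1}$. A dictator has $D$ members and a dual dictator has $\gauss{n-1}{k} = \frac{[n-k]}{[k]} D$ members, so every star has size $D$.
The \textit{density of $Y$ in $X$} is $|Y \cap X|/|X|$.
If $X$ is not mentioned, then it is the family of all $k$-spaces.
Every $k$-space belongs to equally many dictators, so the density of $Y$ is the average of its densities in the dictators.

\begin{lemma}\label{lem:density}
  If $m \geq 2k$, then an $s$-EM family $Y$ of $k$-spaces in $\FF_q^m$ has density at most $s q^{k-m}$.
\end{lemma}
\begin{proof}
  Let $F$ be the field of order $q^{m-k}$, let $A$ be a $k$-dimensional $\FF_q$-subspace of $F$, and identify $\FF_q^m$ with $A \oplus F$.
  The $q^{m-k}$ $k$-spaces $\{ (x, cx) : x \in A \}$, $c \in F$, are pairwise disjoint.
  Apply a uniformly random element of $\mathrm{GL}(m, q)$ to them.
  Each image is a uniformly random $k$-space, and at most $s$ of the images are in $Y$.
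  Now take the expectation.
\end{proof}

\begin{lemma}\label{lem:outside}
  Let $2 \leq k < n$, let $X$ be a dictator or a dual dictator, and let $T$ be a $k$-space not in $X$.
  Then $T$ meets at most $[k] q^{k-n} |X|$ members of $X$.
\end{lemma}
\begin{proof}
  If $X$ is a dictator, then each of the $[k]$ points of $T$ lies in $\frac{[k-1]}{[n-1]}|X|$ members of $X$.
  If $X$ is the dual dictator of a hyperplane $H$, then each of the $[k-1]$ points of $T \cap H$ lies in $\frac{[k]}{[n-1]}|X|$ members of $X$.
  In both cases $T$ meets at most $\frac{[k][k-1]}{[n-1]}|X|$ members, and $\frac{[k-1]}{[n-1]} \leq q^{k-n}$ by \eqref{eq:shift}.
\end{proof}

\section{Proof of the Main Theorem}

We derive Theorem \ref{thm:main} from the following description of all $s$-EM families.

\begin{theorem}\label{thm:structure}
  Suppose that $n \geq 2k$ and $8s[k] \leq q^{n-k}$, and let $Y$ be an $s$-EM family of $k$-spaces in $\FF_q^n$.
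  Then, for some $t$ with $0 \leq t \leq s$, there are $t$ stars whose union contains all but at most $\frac34 (s-t) D$ members of $Y$.
\end{theorem}

\paragraph*{Assumption}
For $k=1$, an $s$-EM family is a set of at most $s$ points, each of which forms a star, so Theorems \ref{thm:main} and \ref{thm:structure} are trivial.
In the rest of the paper, $k \geq 2$ and $n \geq 2k$.

\medskip

We extend any real function $f$ on the points to all subspaces $U$ by $f(U) = \sum_{P \subseteq U} f(P)$, where $P$ always denotes a point.

\begin{lemma}\label{lem:moments}
  Let $f$ be a non-zero real function on the points of $\FF_q^n$ with $\sum_P f(P) = 0$, and let $1 \leq j \leq n-1$. Then
  \begin{align}
    0 < \sum_{\dim U = j} f(U)^2 \leq \gauss{n-1}{j-1} \sum_P f(P)^2, \label{eq:second}
  \end{align}
  and the quotients $\rho_j = \sum_{\dim U = j} f(U)^3 \big/ \sum_{\dim U = j} f(U)^2$ satisfy
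  \begin{align}
    \rho_j = (1-\theta_j) \rho_1 + \theta_j \rho_{n-1}, \qquad \text{where } \theta_j = \frac{[j-1]}{[n-2]}. \label{eq:third}
  \end{align}
\end{lemma}
\begin{proof}
  Let $N_i = \gauss{n-i}{j-i}$ be the number of $j$-spaces through an $i$-space. By \eqref{eq:gauss},
  \[
    N_1 - N_2 = q^{j-1} \gauss{n-2}{j-1} > 0, \qquad N_2 - N_3 = q^{j-2} \gauss{n-3}{j-2} = \frac{\theta_j}{q} (N_1 - N_2).
  \]
  Put $Q = \sum_P f(P)^2$. As $f$ sums to zero, $\sum_{P \neq P'} f(P) f(P') = -Q$. Expanding the squares gives
  \[
    \sum_{\dim U = j} f(U)^2 = (N_1 - N_2) Q,
  \]
  which proves \eqref{eq:second}.
  Let $T_i$ be the sum of $f(P) f(P') f(P'')$ over the ordered triples of points, not necessarily distinct, which span an $i$-space.
  Then $T_1 + T_2 + T_3 = (\sum_P f(P))^3 = 0$. Expanding the cubes gives
  \[
    \sum_{\dim U = j} f(U)^3 = N_1 T_1 + N_2 T_2 + N_3 T_3 = (N_1 - N_2) T_1 - (N_2 - N_3) T_3.
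  \]
  Therefore $\rho_j = (T_1 - \theta_j T_3/q)/Q$, where $T_1$, $T_3$, and $Q$ do not depend on $j$.
  So $\rho_j$ is an affine function of $\theta_j$. As $\theta_1 = 0$ and $\theta_{n-1} = 1$, this is \eqref{eq:third}.
\end{proof}

The next lemma is the heart of the proof. Note that a $k$-space meets itself.

\begin{lemma}\label{lem:key}
  Let $Y$ be a non-empty family of $k$-spaces whose density $\delta$ satisfies $[k] \delta \leq \frac18$.
  Suppose that $Y$ has density at most $\frac18$ in every dictator and in every dual dictator.
  Then some member of $Y$ meets at most $\frac34 D$ members of $Y$.
\end{lemma}
\begin{proof}
  Suppose not. Let $w(P)$ be the density of $Y$ in the dictator of $P$, and put $f(P) = w(P) - \delta$.
  Then $\sum_P f(P) = 0$, and every $k$-space $S$ satisfies $f(S) + [k]\delta = w(S) \geq 0$.
  Each point $P$ lies in $D w(P)$ members of $Y$, so $S$ meets at most $D w(S)$ members of $Y$. Hence
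  \begin{align}
    w(S) > \tfrac34 \quad \text{and} \quad f(S) > \tfrac58 \qquad \text{for all } S \in Y. \label{eq:large}
  \end{align}
  In particular $f$ is non-zero, and Lemma \ref{lem:moments} applies. We first show that $\rho_k \leq \frac14$.

  The number $\rho_j$ is a weighted average of the values of $f$ on the $j$-spaces, so it is at most the largest of them.
  For points we have $f(P) \leq w(P) \leq \frac18$.
  Let $H$ be a hyperplane, and let $h$ be the number of members of $Y$ inside $H$, so that $h \leq \frac18 \frac{[n-k]}{[k]} D$.
  These members have $[k] = [k-1] + q^{k-1}$ points in $H$, and the others have $[k-1]$. Thus
  \[
    D w(H) = [k-1] |Y| + q^{k-1} h.
  \]
  Moreover, $D [n-1] \delta = \frac{[n-1][k]}{[n]} |Y| \geq [k-1] |Y|$, because $[n-1][k] - [n][k-1] = [n-1] - [k-1] \geq 0$.
  Subtracting yields $f(H) = w(H) - [n-1]\delta \leq q^{k-1} h/D$. So by \eqref{eq:shift},
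  \[
    \theta_k f(H) \leq \frac18 \cdot \frac{q[k-1]}{[k]} \cdot \frac{q^{k-2}[n-k]}{[n-2]} \leq \frac18.
  \]
  As $0 \leq \theta_k \leq 1$, Equation \eqref{eq:third} gives $\rho_k \leq \frac18 + \frac18 = \frac14$.

  Next, by \eqref{eq:second} and $\sum_P f(P) = 0$,
  \[
    \sum_{\dim S = k} f(S)^2 \leq D \sum_P f(P)^2 = \sum_P D w(P) f(P) = \sum_{S \in Y} f(S).
  \]
  Since $w \geq 0$, we conclude that
  \[
    \sum_{S \in Y} f(S)^2 w(S) \leq \sum_{\dim S = k} f(S)^2 w(S) = (\rho_k + [k]\delta) \sum_{\dim S = k} f(S)^2 \leq \frac38 \sum_{S \in Y} f(S).
  \]
  But \eqref{eq:large} shows that $f(S)^2 w(S) > \frac{15}{32} f(S) > \frac38 f(S)$ for every $S \in Y$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:structure}]
  We use induction on $s$. If $Y$ is empty, which includes the case $s=0$, take $t=0$.
  So let $Y$ be non-empty. The hypothesis says that $s[k]q^{k-n} \leq \frac18$, and it remains true for $s-1$.

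  \textit{Case 1: $Y$ has density greater than $\frac18$ in some star $X$.}
  By Lemma \ref{lem:outside}, any $s$ members of $Y \setminus X$ together meet at most $s[k]q^{k-n}|X| \leq \frac18 |X|$ members of $X$.
  Some member of $Y \cap X$ is therefore disjoint from all of them, so they cannot be pairwise disjoint.
  Hence $Y \setminus X$ is an $(s-1)$-EM family.
  Apply the induction hypothesis to it, and add $X$ to the stars obtained.

  \textit{Case 2: $Y$ has density at most $\frac18$ in every star.}
  Then $Y$ has density at most $\frac18$ in every dual dictator.
  Indeed, for $n=2k$ these are stars, and for $n>2k$ Lemma \ref{lem:density} with $m=n-1$ bounds the density by $sq^{k-n+1} \leq s[k]q^{k-n} \leq \frac18$.
  Lemma \ref{lem:density} with $m=n$ shows that the density $\delta$ of $Y$ satisfies $[k]\delta \leq \frac18$.
  By Lemma \ref{lem:key}, some $S \in Y$ meets at most $\frac34 D$ members of $Y$.
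  The members disjoint from $S$ form an $(s-1)$-EM family.
  By induction, for some $t \leq s-1$ there are $t$ stars which cover all but at most $\frac34(s-1-t)D$ of them.
  These stars miss at most $\frac34(s-t)D$ members of $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $Y$ be a largest $s$-EM family, and let $W$ be the union of the $t$ stars from Theorem \ref{thm:structure}.
  Then $|Y| \leq |W| + \frac34 (s-t) D$.

  A union of at most $s$ stars is an $s$-EM family, so its density is at most $\frac18$ by Lemma \ref{lem:density}.
  By averaging, some dictator has at least $\frac78 D$ members outside of such a union.
  Starting with $W$ and adding $s-t$ such dictators one after another, we obtain an $s$-EM family of size at least
  \[
    |W| + \tfrac78 (s-t) D \geq |Y| + \tfrac18 (s-t) D.
  \]
  As $Y$ is largest, $t=s$. Thus $Y \subseteq W$, and since $W$ is itself an $s$-EM family, $Y = W$.
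\end{proof}

\begin{remark}
  If $t<s$ in Theorem \ref{thm:structure}, then $|Y| \leq tD + \frac34(s-t)D \leq (s-\frac14)D$.
  So for $8s[k] \leq q^{n-k}$, every $s$-EM family with more than $(s-\frac14)D$ members is contained in a union of $s$ stars.
  This includes the stability version of Theorem \ref{thm:old} in \cite[Section 3]{Ihringer}, which concerns families of size at least $sD - s[\ell-1]\gauss{n-2}{k-2}$.
  Indeed, $[\ell-1] < s$ and $\gauss{n-2}{k-2} \leq q^{k-n} D$, and the second condition of Theorem \ref{thm:old} gives $s^2 q^{k-n} \leq \frac{1}{256}$.
\end{remark}

\section{Limits of the Method and Future Work}

The condition on dual dictators in Lemma \ref{lem:key} cannot be dropped.
For $n=2k$ and $q \geq 9$, a dual dictator has density $1/(q^k+1) \leq 1/(8[k])$, and its density in every dictator is at most $q^{1-k} \leq \frac18$.
Yet each of its members meets all $D$ members.
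The term $\theta_k \rho_{n-1}$ in \eqref{eq:third} is what detects this example, and it is the reason why no Hilton-Milner type theorem is needed.

The constant $8$ was chosen for convenience.
The order of magnitude $q^{n-2k+1}$, however, is where our argument ends: beyond it, Lemma \ref{lem:outside} no longer prevents $s$ given $k$-spaces from meeting all members of a star.
We leave open how far Theorem \ref{thm:main} extends past this point.
Like Theorem \ref{thm:old}, it also does not say which unions of $s$ stars are the largest.

\begin{thebibliography}{99}

\bibitem{BBCFMPS}
A.~Blokhuis, A.~E. Brouwer, A.~Chowdhury, P.~Frankl, T.~Mussche, B.~Patk\'os, and T.~Sz\H{o}nyi,
A Hilton-Milner theorem for vector spaces, \textit{Electron. J. Combin.} 17 (2010), R71.

\bibitem{BBS}
A.~Blokhuis, A.~E. Brouwer, and T.~Sz\H{o}nyi,
On the chromatic number of $q$-Kneser graphs, \textit{Des. Codes Cryptogr.} 65 (2012), 187--197.

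\bibitem{DKKMS}
I.~Dinur, S.~Khot, G.~Kindler, D.~Minzer, and M.~Safra,
On non-optimally expanding sets in Grassmann graphs, \textit{Israel J. Math.} 243 (2021), 377--420.

\bibitem{Erdos}
P.~Erd\H{o}s,
A problem on independent $r$-tuples, \textit{Ann. Univ. Sci. Budapest. E\"otv\"os Sect. Math.} 8 (1965), 93--95.

\bibitem{EKR}
P.~Erd\H{o}s, C.~Ko, and R.~Rado,
Intersection theorems for systems of finite sets, \textit{Quart. J. Math. Oxford Ser. (2)} 12 (1961), 313--320.

\bibitem{FSYZ}
B.~Feng, C.~Shangguan, Y.~Yang, and C.~Zhang,
An Erd\H{o}s Matching Conjecture for vector spaces, arXiv:2606.24529.

\bibitem{FW}
P.~Frankl and R.~M. Wilson,
The Erd\H{o}s-Ko-Rado theorem for vector spaces, \textit{J. Combin. Theory Ser. A} 43 (1986), 228--236.

\bibitem{GK}
C.~Greene and D.~J. Kleitman,
Proof techniques in the theory of finite sets, in: \textit{Studies in Combinatorics}, Math. Assoc. America, 1978, 22--79.

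\bibitem{Hsieh}
W.~N. Hsieh,
Intersection theorems for systems of finite vector spaces, \textit{Discrete Math.} 12 (1975), 1--16.

\bibitem{IK}
E.~Iarovikova and A.~Kupavskii,
Erd\H{o}s Matching Theorem for vector spaces, arXiv:2612.08385.

\bibitem{Ihringer}
F.~Ihringer,
Remarks on the Erd\H{o}s Matching Conjecture for vector spaces, \textit{European J. Combin.} 94 (2021), 103306; arXiv:2002.06601.

\bibitem{Metsch}
K.~Metsch,
A gap result for Cameron-Liebler $k$-classes, \textit{Discrete Math.} 340 (2017), 1311--1318.

\bibitem{Newman}
M.~W. Newman,
\textit{Independent Sets and Eigenspaces}, PhD thesis, University of Waterloo, 2004.

\bibitem{XYZ}
Q.~Xiang, H.~Yan, and H.~Zou,
A quadratic lower bound for the parameters of Cameron-Liebler line classes, arXiv:2612.50390.

\end{thebibliography}

\end{document}
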